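\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\ee}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Modulus of continuity of the CH solution map]{The sharp modulus of continuity\\ of the solution map of the CH equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $s>3/2$ the modulus of continuity of the Camassa-Holm solution map in $H^s$ is determined, up to constants, at every initial datum and at every time of its lifespan, on the line and on the circle. It is given by an interpolation $K$-functional of the datum. A corresponding formula holds in Besov spaces, including the critical ones. It is also shown that the solution map is nowhere uniformly continuous in the norm of $B^s_{p,r}$, for every real $s$ and all $1\le p,r\le\infty$.
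\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be the line $\rr$ or the circle $\TT=\rr/\mathbb Z$. We study the initial value problem for the Camassa-Holm (CH) equation
\begin{equation}\label{CH}
\p_tu+u\p_xu+\p_x(1-\p_x^2)^{-1}\Big[u^2+\frac12(\p_xu)^2\Big]=0,
\qquad u(x,0)=u_0(x),\quad x\in M,
\end{equation}
which goes back to Fuchssteiner and Fokas \cite{ff} and to Camassa and Holm \cite{ch}. It is locally well-posed in $H^s$ for $s>3/2$ (see Li and Olver \cite{lo}), and ill-posed at and below the index $3/2$ (see Byers \cite{by} and Guo, Liu, Molinet and Yin \cite{glmy}). For well-posedness in Besov spaces see Danchin \cite{d} and Ye, Yin and Guo \cite{yyg}.

Himonas and Kenig \cite{hk} proved that the solution map is not uniformly continuous on balls of $H^s(\rr)$, $s>3/2$. Here we determine how continuous it is. Write $S_tu_0=u(t)$ and, for a space of data $X$, let
\[
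\Omega_t(u_0,\ee)=\sup_{\|w\|_X\le\ee}\|S_t(u_0+w)-S_tu_0\|_X .
\]
Since $-u(x,-t)$ is a solution whenever $u$ is, we consider only $t>0$. Fix $0\le\chi\in C_0^\infty(-1,1)$ whose integer translates $\chi_j=\chi(\cdot-j)$ add up to $1$. The uniformly local version of a space $E$ has the norm $\|g\|_{E_\ul}=\sup_j\|\chi_jg\|_{E(\rr)}$. On the circle $E_\ul=E$.

\begin{theorem}\label{thm-Hs}
Let $X=H^s(M)$, $s>3/2$. Let $0<t\le T$ and let $u$ be a CH solution with $\|u(\tau)\|_{H^s}\le R$ for $0\le\tau\le t$. Then for $0<\ee\le\ee_0$
\begin{equation}\label{main-Hs}
\Omega_t(u_0,\ee)\approx \ee+\inf_g\Big\{\|u_0-g\|_{H^s}+t\ee\|g\|_{H^{s+1}_\ul}\Big\}.
\end{equation}
The number $\ee_0>0$ and the constants in both inequalities depend only on $s$, $R$ and $T$.
\end{theorem}

For example, the high frequency data of \cite{hk} are $f_\lambda=\lambda^{-\beta/2-s}\phi(x/\lambda^\beta)\cos\lambda x$, where $\phi$ is a bump function and $1<\beta<2$. For every $\beta\ge0$ and large $\lambda$, formula \eqref{main-Hs} gives
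\begin{equation}\label{packets}
\Omega_t(f_\lambda,\ee)\approx\ee+\min\{1,\,t\ee\lambda^{1-\beta/2}\}.
\end{equation}
Thus these data produce non-uniform dependence exactly when $\beta<2$.

Theorem \ref{thm-Hs} is a case of a more general result. For $s>1$ and $1\le p,r\le\infty$ let
\[
X=B^s_{p,r}(M)\cap W^{1,\infty}(M).
\]
In the range
\begin{equation}\label{range}
s>1+1/p,\qquad\text{or}\qquad s=1+1/p,\ \ r=1,\ \ p<\infty,
\end{equation}
we have $X=B^s_{p,r}$, and every element of $X$ has a uniformly continuous derivative. By a solution on $[0,t]$ we mean a bounded Lipschitz function on $M\times[0,t]$ which satisfies \eqref{CH} almost everywhere. We shall see in section 2 that it is unique and that it stays in $X$ if $u_0\in X$. We define the \emph{deformation modulus} of $f\in X$, for small $\delta>0$, by
\[
\mu(f,\delta)=\sup_{\|h\|_X\le\delta}\|f\circ(\id+h)-f\|_X .
\]
All constants below may depend on $s,p,r$.

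\begin{theorem}\label{thm-B}
Let $s>1$ and $1\le p,r\le\infty$. Given $R,T>0$ there is $\kappa>0$ with the following property. Let $0<t\le T$ and let $u$ be a solution on $[0,t]$ such that
\begin{equation}\label{H}
\|u_0\|_X+\sup_{0\le\tau\le t}\|u(\tau)\|_{W^{1,\infty}}\le R
\end{equation}
and, for some $\ell>0$,
\begin{equation}\label{O}
t\,|u_0'(x)-u_0'(y)|\le\kappa\quad\text{for almost all $x,y$ with }|x-y|\le\ell .
\end{equation}
Then
\begin{equation}\label{main-B}
\Omega_t(u_0,\ee)\approx\ee+\mu(u_0,t\ee),\qquad 0<\ee\le\ee_0,
\end{equation}
where $\ee_0$ and the constants depend only on $R,T,\ell$. On the circle $\mu(u_0,t\ee)$ may be replaced by $\sup_{|y|\le t\ee}\|u_0(\cdot+y)-u_0\|_X$.
\end{theorem}

In the range \eqref{range} every datum satisfies \eqref{O} for some $\ell$. If $s>1+1/p$ then $u_0'$ is H\"older continuous and $\ell$ depends only on $R,T$. For data which are only Lipschitz, such as peakons, \eqref{O} holds for short times.

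\begin{corollary}\label{cor}
Assume \eqref{range}, and let $t>0$ be any time in the lifespan of $u_0\in X$.
\begin{enumerate}
\item[(a)] If $X=H^s(M)$, then $\Omega_t(u_0,\ee)=O(\ee)$ if and only if $u_0\in H^{s+1}_\ul$.
\item[(b)] If $M=\TT$ and $0<\alpha<1$, then $\Omega_t(u_0,\ee)=O(\ee^\alpha)$ if and only if $u_0\in B^{s+\alpha}_{p,\infty}$.
\item[(c)] If $M=\TT$ and $r=\infty$, then $S_t$ is continuous at $u_0$ if and only if $u_0$ lies in the closure of $C^\infty(\TT)$ in $X$.
\item[(d)] Let $\omega$ be any positive function with $\omega(\ee)\to0$ as $\ee\to0$. The data for which $\Omega_t(u_0,\ee)=O(\omega(\ee))$ for at least one $t>0$ form a meager subset of $X$.
\end{enumerate}
\end{corollary}

Our last result removes all restrictions on the indices from the non-uniform dependence theorem. By smooth data we mean elements of $\mathcal S(\rr)$ or $C^\infty(\TT)$.

\begin{theorem}\label{thm-all}
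Let $s\in\rr$ and $1\le p,r\le\infty$. If $s>1$ let $u_0\in X$ have a uniformly continuous derivative, and if $s\le1$ let $u_0$ be smooth. Suppose that the solution exists on $[0,T]$. Then for every sufficiently small $\rho>0$ and every $t\in(0,T]$ there are data $a_n,b_n$ within distance $\rho$ of $u_0$ in $B^s_{p,r}$, smooth if $u_0$ is smooth, whose solutions exist on $[0,T]$ and satisfy
\[
\lim_{n\to\infty}\|a_n-b_n\|_{B^s_{p,r}}=0,\qquad
\liminf_{n\to\infty}\|S_ta_n-S_tb_n\|_{B^s_{p,r}}>0 .
\]
If $s>1$ the lower limit is at least $c\rho$, with $c>0$ independent of $\rho$ and $t$. If $s<1$ one can take $b_n=u_0$.
\end{theorem}

The periodic counterpart of \cite{hk} is due to Himonas, Kenig and Misio\l ek \cite{hkm}, and the case of $H^1$ to Himonas, Misio\l ek and Ponce \cite{hmp}. Besov spaces were treated in \cite{lyz1,lwyz}. The results closest to ours are those of Inci \cite{in} and of Li, Yu and Zhu \cite{lyz2}. Inci proved that $S_t$ is nowhere uniformly continuous in $H^s(\rr)$, $s>3/2$, with a lower bound proportional to $\rho$. Li, Yu and Zhu proved nowhere uniform continuity in $B^s_{p,r}(\rr)$ for $s>\max\{3/2,1+1/p\}$, $r<\infty$ and short times. They also obtained non-uniform dependence on balls about the origin for $s>1/2$ and $p,r<\infty$. For related results on the Burgers and Euler equations see Kato \cite{k} and Bourgain and Li \cite{bli}. These works construct particular data at which the solution map behaves badly. We know of no earlier two-sided estimate at an arbitrary datum.

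Upper bounds obtained by splitting the datum into a smooth part and a small part go back to Bona and Smith \cite{bs}; see \cite{abitz} for an abstract version. The main point of Theorems \ref{thm-Hs} and \ref{thm-B} is the lower bound. As in \cite{mi,dkt,in}, we use that CH is a smooth ODE in Lagrangian variables, and as in \cite{in} we separate solutions by displacing particles. The proof then has three steps. First, an exact identity shows that the distance between two solutions is essentially the distance between $u_0$ and a deformation of $u_0$. Second, we construct finitely many perturbations of the datum which together move every particle by a prescribed amount, however large $t$ is. Third, averaging over the size of these perturbations, in the manner of Steklov means, produces a regularization of $u_0$. On the line we use slowly varying weights, a spatial analogue of Tao's frequency envelopes \cite{tao}.

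Section 2 contains the function space tools and the Lagrangian well-posedness theory. In section 3 we compare the deformation modulus with a $K$-functional. In section 4 we estimate the difference of two solutions, and in section 5 we construct the perturbations. Theorems \ref{thm-Hs} and \ref{thm-B} and Corollary \ref{cor} are proved in section 6, and Theorem \ref{thm-all} in section 7.

\section{Local well-posedness}

Until section 7 we assume $s>1$. We write $B^\sigma=B^\sigma_{p,r}$ and $Y=B^{s-1}\cap L^\infty$, and we use the norms
\[
\|f\|_Y=\|f\|_{B^{s-1}}+\|f\|_{L^\infty},\qquad \|f\|_X=\|f\|_Y+\|f'\|_Y .
\]
A prime denotes $\p_x$, and functions on $\TT$ are viewed as periodic functions on $\rr$. Integrals with respect to a parameter are taken pointwise and estimated by Minkowski's inequality.

We use the following standard facts. For smooth $F$ with $F(0)=0$,
\begin{equation}\label{moser}
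\|fg\|_Y\lesssim\|f\|_{L^\infty}\|g\|_Y+\|f\|_Y\|g\|_{L^\infty},\qquad
\|F(f)\|_Y\le C(F,\|f\|_{L^\infty})\|f\|_Y
\end{equation}
(see \cite[Section 2.8]{bcd}). Real interpolation with parameters $(\theta,r)$ between Besov or Sobolev spaces with exponent $p$ and orders $\sigma_0\ne\sigma_1$ gives $B^{(1-\theta)\sigma_0+\theta\sigma_1}$ (see \cite[Chapter 6]{bl}). Finally, by \cite[Section 2.4.7]{tr},
\begin{equation}\label{loc}
\|f\|_{B^\sigma_{p,p}(\rr)}\approx\big\|\big(\|\chi_jf\|_{B^\sigma_{p,p}}\big)_j\big\|_{\ell^p}.
\end{equation}

\head{Weights.} A positive sequence $(m_j)$ is \emph{slowly varying} if $m_j\le e^{|j-k|/2}m_k$ for all $j,k$. We identify it with the function $m=\sum m_j\chi_j$, which satisfies $|m^{(k)}|\le C_km$, and we set
\[
\|f\|_{E_m}=\sup_jm_j^{-1}\|\chi_jf\|_{E(\rr)}\approx\|f/m\|_{E_\ul}.
\]
On the line, a \emph{weight} is a slowly varying sequence with $\|m\|_{\ell^p}\le1$. On the circle we use only $m\equiv1$, and this is the only weight. In both cases $\|m\|_X\lesssim1$. On the line, if $0\le d\in\ell^p$ and $d\neq0$, then
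\begin{equation}\label{envelope}
m_j=\frac1{5\|d\|_{\ell^p}}\sum_ke^{-|j-k|/2}d_k
\quad\text{is a weight, and}\quad d_j\le5\|d\|_{\ell^p}\,m_j .
\end{equation}
Fix $s_0$ with $\max\{1,s-1\}<s_0<s$ and let $Z=B^{s_0}_{p,p}$. This is an algebra and $X\subset Z\subset Y$. Let $\cD_L$ be the convex set of maps $\vp=\id+\eta$ with $\|\eta\|_X\le L$ and $\vp'\ge1/L$.

\begin{lemma}\label{lem-tools}
Let $m$ be slowly varying, $\vp\in\cD_L$ and $J=\vp'$. The following hold with bounds depending only on $L$.
\begin{enumerate}
\item[(a)] $Y\cdot Y_m\subset Y_m$ and $Z_\ul\cdot Y\subset Y$.
\item[(b)] Composition with $\vp$ or $\vp^{-1}$ is bounded on $Y$, $X$, $Y_m$ and $X_m$.
\item[(c)] The operators $J\mp\p_x:X\to Y$ have bounded inverses $G_\pm$, which also map $Y_m$ to $X_m$ and $L^1_m$ to $W^{1,1}_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first inclusion follows from \eqref{moser}. So does the second on the circle. On the line, a function in $Z_\ul$ multiplies $Z$ by \eqref{loc}. It also multiplies $L^p$ and $L^\infty$, and hence $Y$ by interpolation.

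(b) Both compositions are bounded on $L^\infty$, $L^p$ and $W^{1,p}$, hence on $B^\sigma$ for $0<\sigma<1$. This covers $Y$ if $s<2$. Let $s\ge2$ and $0<\sigma<s-1$. Then $B^\sigma\subset B^{\sigma-s+1}_{\infty,r}$, so the paraproduct estimates \cite[Section 2.8]{bcd} give $Y\cdot B^\sigma\subset B^\sigma$. Since $J^{\pm1}-1\in Y$, the formulas
\[
(f\circ\vp)'=J\,(f'\circ\vp),\qquad (f\circ\vp^{-1})'=(f'/J)\circ\vp^{-1}
\]
carry boundedness from $B^\sigma$ to $B^{\sigma+1}$. We reach all non-integer orders in $(0,s)$, and then the order $s-1$ by interpolation. For every $s>1$ the same formulas carry boundedness from $Y$ to $X$. For the weighted spaces write $\chi_j(f\circ\vp^{\pm1})=\chi_j\sum_{|k-j|\le L+2}(\chi_kf)\circ\vp^{\pm1}$.

(c) We have $G_\pm f=\big[(1\mp\p_x)^{-1}\big((f/J)\circ\vp^{-1}\big)\big]\circ\vp$. Moreover,
\[
g=(1\mp\p_x)^{-1}f=\int_0^\infty e^{-y}f(\cdot\pm y)\,dy\quad\text{satisfies}\quad g'=\pm(g-f).
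\]
Translation by $y$ has norm $1$ on $Y$ and norm $O(e^{|y|/2})$ on $Y_m$ and $L^1_m$. The claims follow from (b) and its obvious analogue for $L^1_m$ and $W^{1,1}_m$.
\end{proof}

Explicitly, $G_\pm$ has the kernel $e^{-|\vp(x)-\vp(y)|}1_{\{\pm(y-x)>0\}}$, which is bounded by $e^{2\|\eta\|_{L^\infty}}e^{-|x-y|}$. Parts (b) and (c), and the first half of (a), are also true for the pair $(Y,X)=(L^\infty,W^{1,\infty})$. We call this the \emph{Lipschitz case}.

\head{The Lagrangian system.} Given $(\eta,U)\in X^2$ with $\vp=\id+\eta\in\cD_L$, define
\begin{gather*}
J=\vp',\qquad V=U'/J,\qquad \cE=J\big(U^2+\tfrac12V^2\big),\qquad A_\pm=G_\pm\cE,\\
P=\tfrac12(A_++A_-),\qquad Q=\tfrac12(A_+-A_-),\qquad q=U^2-P .
\end{gather*}
If $u$ is a solution, $\vp$ is its flow and $U=u\circ\vp$, then $V=u_x\circ\vp$ and
\begin{equation}\label{ODE}
\eta_\tau=U,\qquad U_\tau=-Q,\qquad (\eta,U)(0)=(0,u_0).
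\end{equation}
The chain rule is valid here because $(x,\tau)\mapsto(\vp(x,\tau),\tau)$ is bi-Lipschitz. Conversely, a solution of \eqref{ODE} gives the CH solution $U\circ\vp^{-1}$.

The operators $J\mp\p_x$ depend affinely on $\eta$, and inversion is a smooth operation. Hence, by Lemma \ref{lem-tools}, $Q$ and $q$ are smooth $X$-valued functions of $(\eta,U)$. Each of their derivatives is bounded on the set where $\vp\in\cD_L$ and $\|U\|_X\le L$. So \eqref{ODE} is a smooth ODE in $X^2$. This is also true in the Lipschitz case, which proves that solutions are unique.

Since $Q'=JP-\cE$, differentiating \eqref{ODE} in $x$ gives, for almost every $x$,
\begin{equation}\label{riccati}
J_\tau=VJ,\qquad V_\tau=q-\tfrac12V^2 .
\end{equation}

\begin{proposition}\label{prop-wp}
Let $u$ satisfy \eqref{H} with $t\le T$. There are $L,\ee_1>0$ such that for $\|w\|_X\le\ee_1$ the solution $(\tilde\eta,\tilde U)$ of \eqref{ODE} with datum $u_0+w$ exists in $X^2$ on $[0,t]$, depends smoothly on $w$, and satisfies
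\begin{gather}
\tilde\vp(\tau)\in\cD_L,\qquad \|\tilde U(\tau)\|_X+\|\tilde q(\tau)\|_X\le L,\notag\\
\tau^{-1}\|\tilde\vp(\tau)-\vp(\tau)\|_X+\|\tilde U(\tau)-U(\tau)\|_X+\|\tilde q(\tau)-q(\tau)\|_X\lesssim\|w\|_X .\label{lip}
\end{gather}
All constants depend only on $R,T$. The same holds in the Lipschitz case.
\end{proposition}

\begin{proof}
Let first $w=0$. While the solution in $X^2$ exists, and $\tau\le t$, it represents $u$. Therefore $|U|,|V|\le R$, $|\eta|\le RT$ and $e^{-RT}\le J\le e^{RT}$. In the Lipschitz case this bounds $N=\|\eta\|_X+\|U\|_X$. In general, \eqref{moser} gives $\|\cE\|_Y\lesssim N$. The kernel bound gives $\|A_\pm\|_{L^\infty}\lesssim1$ and $\|A_\pm\|_{L^p\cap L^\infty}\lesssim N$. From $A_\pm'=\pm(JA_\pm-\cE)$ and \eqref{moser} we get
\[
\|A_\pm\|_X\lesssim\|A_\pm\|_{B^{s-1}}+N\lesssim\|A_\pm\|_X^{1-1/s}N^{1/s}+N .
\]
Thus $\|Q\|_X\lesssim N$, and Gronwall's inequality gives $N\le C(R,T)$.

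The vector field and its derivatives are therefore bounded on a neighborhood of fixed size of the orbit. So the solution extends to $[0,t]$, and the remaining claims follow from the theorem on dependence of ODE solutions on their data. The factor $\tau^{-1}$ comes from $\eta_\tau=U$.
\end{proof}

Since $q$ is Lipschitz in $x$, equation \eqref{riccati} and Gronwall's inequality also show that, for $x,y$ outside a null set,
\begin{equation}\label{osc}
|V(x,\tau)-V(y,\tau)|\lesssim|u_0'(x)-u_0'(y)|+|x-y| .
\end{equation}
Here the constant depends only on $T$ and on the $W^{1,\infty}$ bound for $u$.

\section{Estimating the deformation modulus}

For $f\in Y$ define
\[
\cK(f,\delta)=\sup_m\,\inf_g\big\{\|f-g\|_Y+\delta\|mg'\|_Y\big\},
\]
where $m$ runs over all weights and $g$ over the functions in $Y$ with $mg'\in Y$. This is a seminorm in $f$, and
\begin{equation}\label{K-basic}
\cK(f,\lambda\delta)\le\max\{1,\lambda\}\,\cK(f,\delta),\qquad \cK(f,\delta)\lesssim\delta\|f\|_X .
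\end{equation}

\begin{lemma}\label{lem-upper}
If $\vp,\psi\in\cD_L$ and $\|\psi-\vp\|_X\le\delta$, then
\[
\|f\circ\vp^{-1}\circ\psi-f\|_Y\le C_L\,\cK(f,\delta).
\]
\end{lemma}

\begin{proof}
Let $h=\psi-\vp$ and $\gamma_\theta=\vp^{-1}\circ(\vp+\theta h)$. There is a weight $m$ with $\|h/m\|_{Z_\ul}\lesssim\delta$. On the line this follows from \eqref{loc} and \eqref{envelope} with $d_j=\|\chi_jh\|_Z$. An admissible $g$ is locally Lipschitz, so
\[
g\circ\gamma_1-g=\int_0^1\Big(\frac{mg'}{\vp'}\Big)\circ\gamma_\theta\cdot\frac hm\cdot\frac m{m\circ\gamma_\theta}\,d\theta .
\]
The last factor is bounded in $X_\ul$, by Lemma \ref{lem-tools}(b) for the sequence $(1/m_j)$. Lemma \ref{lem-tools} now gives $\|g\circ\gamma_1-g\|_Y\lesssim\delta\|mg'\|_Y$. It also gives $\|(f-g)\circ\gamma_1-(f-g)\|_Y\lesssim\|f-g\|_Y$. We add these and minimize over $g$.
\end{proof}

The next lemma is a converse. If $f$ changes little along a family of deformations which moves every point of a set, then on that set $f$ is close to a smoother function. A dot denotes $\p_\theta$.

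\begin{lemma}\label{lem-average}
Let $m$ be a weight, $\delta>0$, and $\zeta$ a smooth $1$-periodic function. Let $\psi_\theta\in\cD_L$, $0\le\theta\le1$, be a $C^2$ curve in $\id+X$ such that
\[
\|\dot\psi_\theta\|_X\le L,\qquad \|\dot\psi_\theta\|_{X_m}+\|\ddot\psi_\theta\|_{X_m}\le L\delta,\qquad
\dot\psi_\theta\ge\delta m/L\ \text{ on }\operatorname{supp}\zeta .
\]
Then for every $f\in Y$ there is $g\in Y$ with
\[
\|\zeta f-g\|_Y+\delta\|mg'\|_Y\le C_{L,\zeta}\Big(\sup_\theta\|f\circ\psi_0^{-1}\circ\psi_\theta-f\|_Y+\delta\|f\|_Y\Big).
\]
\end{lemma}

\begin{proof}
Denote the supremum by $D$ and let $F=f\circ\psi_0^{-1}$. Take $0\le\nu\in C_0^\infty(0,1)$ with integral $1$, and set
\[
g_0=\int_0^1F\circ\psi_\theta\;\nu(\theta)\,d\theta,\qquad g=\zeta g_0 .
\]
Then $\|\zeta f-g\|_Y\lesssim D$ and $\|m\zeta'g_0\|_Y\lesssim\|f\|_Y$. It remains to show that $\delta\|m\zeta g_0'\|_Y\lesssim D$.

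On a neighborhood of $\operatorname{supp}\zeta$ we have $\dot\psi_\theta>0$ for all $\theta$. We claim that there
\begin{equation}\label{parts}
g_0'=-\int_0^1\big(F\circ\psi_\theta-F\circ\psi_0\big)\,\p_\theta\Big(\frac{\nu\psi_\theta'}{\dot\psi_\theta}\Big)\,d\theta .
\end{equation}
For smooth $F$ this follows from $\p_x(F\circ\psi_\theta)=(\psi_\theta'/\dot\psi_\theta)\,\p_\theta(F\circ\psi_\theta-F\circ\psi_0)$ and an integration by parts in $\theta$. For bounded $F$ it follows, in the sense of distributions, by mollification and dominated convergence.

Choose a smooth $\Theta$ with $\Theta(0)=0$ and $\Theta(y)=1/y$ for $y\ge1/L$, and let $b=\Theta(\dot\psi_\theta/(\delta m))$. By \eqref{moser}, applied locally in $Z$, the function $b$ is bounded in $Z_\ul$. Now
\[
\delta m\zeta\,\p_\theta\Big(\frac{\nu\psi_\theta'}{\dot\psi_\theta}\Big)
=\zeta b\big(\dot\nu\psi_\theta'+\nu\dot\psi_\theta'\big)-\zeta b^2\nu\psi_\theta'\,\frac{\ddot\psi_\theta}{\delta m}.
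\]
Each factor on the right is bounded in $Z_\ul$ or in $\rr+Y$, so it is a bounded multiplier of $Y$. Therefore \eqref{parts} gives the required estimate.
\end{proof}

\begin{proposition}\label{prop-K}
Let $\|u_0\|_X\le R$ and $0<\delta\le1/2$. With constants depending only on $R$, the quantity $\delta+\cK(u_0',\delta)$ is comparable to
\begin{enumerate}
\item[(a)] $\delta+\mu(u_0,\delta)$;
\item[(b)] $\delta+\sup_{|y|\le\delta}\|u_0(\cdot+y)-u_0\|_X$, if $M=\TT$;
\item[(c)] $\delta+\inf_g\{\|u_0-g\|_{B^s}+\delta\|g\|_{B^{s+1}_\ul}\}$, if \eqref{range} holds and either $M=\TT$ or $p=r$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\|h\|_X\le\delta$ then $\id+h\in\cD_2$. By the chain rule, Lemma \ref{lem-upper} and \eqref{K-basic},
\[
\|u_0\circ(\id+h)-u_0\|_X=\|u_0'\circ(\id+h)-u_0'\|_Y+O(\delta).
\]
The same holds on the circle for constant $h$ with $|h|\le\delta$. So Lemma \ref{lem-upper} bounds the quantities in (a) and (b) from above. For the converse apply Lemma \ref{lem-average} with $\zeta=1$ and $\psi_\theta=\id+c\theta\delta m$, where $m$ is any weight and $c$ is a small constant. On the circle these maps are translations. This proves (a) and (b).

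For (c) let $f=u_0+u_0'$. By \eqref{K-basic}, $\cK(f,\delta)=\cK(u_0',\delta)+O(\delta)$. The operator $1+\p_x$ is an isomorphism from $X$ to $Y$ and from $B^{s+1}_\ul$ to $X_\ul$. Thus it suffices to prove
\begin{equation}\label{K-ul}
\cK(f,\delta)\lesssim\inf_g\big\{\|f-g\|_Y+\delta\|g\|_{X_\ul}\big\}\lesssim D,\qquad\text{where }D=\cK(f,\delta)+\delta .
\end{equation}
On the circle this follows from the definition of $\cK$. On the line $Y=B^{s-1}_{p,p}$, and \eqref{loc} gives $\|mg'\|_Y\lesssim\|g\|_{X_\ul}$, which proves the first inequality.

For the second let $K_j(0)=0$ and, for $d>0$,
\[
K_j(d)=\inf_{g\in X}\big\{\|\chi_jf-g\|_Y+d\|g\|_X\big\}.
\]
Let $d_j\ge0$ and $\|(d_j)\|_{\ell^p}\le\delta$. Take $m$ from \eqref{envelope} and a nearly optimal $g$ for this weight. Then
\[
K_j(d_j)\lesssim\|\chi_j(f-g)\|_Y+\delta\|\chi_jmg'\|_Y+\delta m_j\|g\|_Y,
\]
and \eqref{loc} yields
\begin{equation}\label{Kj}
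\|(K_j(d_j))\|_{\ell^p}\le C_1D\qquad\text{whenever }\|(d_j)\|_{\ell^p}\le\delta .
\end{equation}
Let $\Lambda=2C_1D/\delta$ and $d_j^*=\sup\{d\ge0:K_j(d)\ge\Lambda d\}$. Since $K_j(d)/d$ is continuous and nonincreasing for $d>0$, we have $K_j(d)\ge\Lambda d$ for all $d\le d_j^*$. If $\|d^*\|_{\ell^p}>\delta$, then a sequence $0\le d_j\le d_j^*$ of norm $\delta$ would violate \eqref{Kj}. Hence $\|d^*\|_{\ell^p}\le\delta$.

Now choose $d_j>d_j^*$ with $\|(d_j)\|_{\ell^p}\le2\delta$. There are $g_j$ with $\|\chi_jf-g_j\|_Y\le\Lambda d_j$ and $\|g_j\|_X\le\Lambda$. The function $g=\sum_j(\chi_{j-1}+\chi_j+\chi_{j+1})g_j$ satisfies $\|f-g\|_Y\lesssim\Lambda\delta$ and $\|g\|_{X_\ul}\lesssim\Lambda$. This proves \eqref{K-ul}.
\end{proof}

\section{Estimating the difference between two solutions}

\begin{lemma}\label{lem-diff}
In the setting of Proposition \ref{prop-wp}, including the Lipschitz case, let
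\[
v=S_t(u_0+w)-S_tu_0,\qquad \gamma=\vp(t)^{-1}\circ\tilde\vp(t),\qquad
\Pi(\tau)=\big(\tilde J(\tau)\cdot J(\tau)\circ\gamma\big)^{1/2}.
\]
Then
\begin{equation}\label{diff1}
\|v\|_Y+\big\|\Pi(t)\,\big(v'\circ\tilde\vp(t)\big)-(u_0'-u_0'\circ\gamma)\big\|_Y\lesssim\|w\|_X .
\end{equation}
Consequently
\begin{equation}\label{diff2}
\|v\|_X+\|w\|_X\approx\|u_0'\circ\gamma-u_0'\|_Y+\|w\|_X .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{lip}, Lemma \ref{lem-upper} and \eqref{K-basic},
\begin{equation}\label{shift}
\|f\circ\gamma-f\|_Y\lesssim\|w\|_X\|f\|_X .
\end{equation}
In the Lipschitz case \eqref{shift} follows directly from \eqref{lip}. Since $v\circ\tilde\vp(t)=\tilde U(t)-U(t)\circ\gamma$, we obtain the bound for $\|v\|_Y$.

Keeping $\gamma$ fixed, let $W(\tau)=\tilde V(\tau)-V(\tau)\circ\gamma$. Then $W(t)=v'\circ\tilde\vp(t)$, and by \eqref{riccati}
\[
W_\tau=-\tfrac12(\tilde V+V\circ\gamma)W+\tilde q-q\circ\gamma,\qquad
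\Pi_\tau=\tfrac12(\tilde V+V\circ\gamma)\Pi .
\]
Therefore
\[
\Pi(t)W(t)=u_0'-u_0'\circ\gamma+w'+\int_0^t\Pi\,(\tilde q-q\circ\gamma)\,d\tau .
\]
The functions $\Pi^{\pm1}-1$ are bounded in $Y$, and $\|\tilde q-q\circ\gamma\|_Y\lesssim\|w\|_X$ by \eqref{lip} and \eqref{shift}. This proves \eqref{diff1}. Estimate \eqref{diff2} follows from Lemma \ref{lem-tools}(b).
\end{proof}

\section{Construction of the perturbations}

To combine Lemmas \ref{lem-average} and \ref{lem-diff} we need perturbations for which the particle positions at time $t$ really change. We do not assume that $t$ is small, or that the derivative of $u_0\mapsto\vp(t)$ is invertible.

\head{The linearized flow.} Consider the data $u_0+\theta w$ and let $\xi=\dot\vp$. Differentiating in $\theta$ gives
\[
\dot A_\pm=G_\pm(\dot\cE-\xi'A_\pm),\qquad
\dot\cE=2JU\xi_\tau+\big(U^2-\tfrac12V^2\big)\xi'+V\xi_\tau' .
\]
Hence $\xi(0)=0$, $\xi_\tau(0)=w$ and $\xi_{\tau\tau}=\cL(\xi,\xi_\tau)$, where
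\begin{equation}\label{lin}
\cL(\xi,\xi_\tau)=-\frac12\sum_\pm\pm\,G_\pm\big[2JU\xi_\tau+b_\pm\xi'+V\xi_\tau'\big],\qquad
b_\pm=U^2-\tfrac12V^2-A_\pm .
\end{equation}

\begin{lemma}\label{lem-weighted}
In the setting of Proposition \ref{prop-wp}, including the Lipschitz case, let $m$ be a weight and $w\in X\cap X_m$, $\|w\|_X\le\ee_1$. Then, for $0\le\theta\le1$ and $0\le\tau\le t$,
\[
\|\dot\vp(\tau)\|_X\lesssim\tau\|w\|_X,\qquad
\|\dot\vp(\tau)\|_{X_m}+\|\ddot\vp(\tau)\|_{X_m}\lesssim\tau\|w\|_{X_m}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem-tools}, $\cL$ is bounded from $X^2$ to $X$ and from $X_m^2$ to $X_m$. The Picard iterates for $(\xi,\xi_\tau)$ converge in $X^2$ and are bounded in $X_m^2$ by $C\|w\|_{X_m}$. This bound passes to the limit, and integrating $\xi_\tau$ gives the estimates for $\dot\vp$.

The function $\ddot\vp$ solves the same equation with zero data and the source $\dot\cL(\xi,\xi_\tau)$. We have $\dot G_\pm=-G_\pm\xi'G_\pm$, and the $\theta$-derivatives of $JU$, $b_\pm$ and $V$ are bounded in $Y$. So $\dot\cL$ is also bounded from $X_m^2$ to $X_m$, and the same argument applies.
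\end{proof}

\head{The perturbations.} Fix $\phi\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For a weight $m$ and integers $n\ge4$ and $0\le k<n$, let
\begin{equation}\label{comb}
x_j=j+\frac kn,\qquad w_j(x)=m_j\,\phi\big(n(x-x_j)\big),\qquad w^{k}=\sum_{j\in\mathbb Z}w_j .
\end{equation}
The $w_j$ are supported in the disjoint intervals $I_j=(x_j-2/n,x_j+2/n)$. Estimating derivatives in $L^p$ and $L^\infty$ gives
\begin{equation}\label{comb-size}
\|w^k\|_X+\|w^k\|_{X_m}\le C_n .
\end{equation}

\begin{lemma}\label{lem-move}
Let $u$ be a solution on $[0,t]$, $t\le T$, with $\|u(\tau)\|_{W^{1,\infty}}\le R$, and let
\[
o_n=\frac1n+\operatorname*{ess\,sup}_{|x-y|\le4/n}|u_0'(x)-u_0'(y)| .
\]
There are $c,C>0$, depending only on $R,T$, such that the solution of $\xi_{\tau\tau}=\cL(\xi,\xi_\tau)$ with $\xi(0)=0$ and $\xi_\tau(0)=w^k$ satisfies
\[
\xi(x,t)\ge t\,m_j\,(c-Ct\,o_n)\qquad\text{for }|x-x_j|\le1/n,\ \ j\in\mathbb Z .
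\]
\end{lemma}

\begin{proof}
We build an approximate solution by freezing the coefficients on each $I_j$. The functions $U$ and $A_\pm$ are Lipschitz. By \eqref{osc} we can therefore pick $y_j\in I_j$ at which \eqref{riccati} holds and such that, for all $\tau$ and almost all $x\in I_j$,
\begin{equation}\label{freeze}
|V(x,\tau)-V(y_j,\tau)|+|b_\pm(x,\tau)-b_\pm(y_j,\tau)|\lesssim o_n .
\end{equation}
On the circle we take $y_j=y_0+j$. Define
\[
a_j(\tau)=J(y_j,\tau)\int_0^\tau\frac{d\sigma}{J(y_j,\sigma)},\qquad \xi^0=\sum_ja_j(\tau)w_j .
\]
Then $a_j(\tau)\ge c\tau$. By \eqref{riccati}, with all coefficients evaluated at $y_j$,
\begin{equation}\label{aj}
\p_\tau a_j=Va_j+1,\qquad
\p_\tau^2a_j=\big(q-\tfrac12V^2\big)a_j+V\p_\tau a_j=\tfrac12(b_++b_-)a_j+V\p_\tau a_j .
\end{equation}
In particular $\xi^0$ has the same initial data as $\xi$.

Next we estimate the error. Let $h_\pm=\sum_j\big(b_\pm(y_j,\tau)a_j+V(y_j,\tau)\p_\tau a_j\big)w_j$. Since $\|w_j\|_{L^1}\lesssim m_j/n$ and $\|w_j'\|_{L^1}\lesssim m_j$, inequality \eqref{freeze} gives
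\[
\|h_\pm\|_{L^1_m}+\big\|2JU\xi^0_\tau+b_\pm\p_x\xi^0+V\p_x\xi^0_\tau-h_\pm'\big\|_{L^1_m}\lesssim o_n .
\]
From the definition of $G_\pm$ we have $G_\pm h'=\mp h\pm G_\pm(Jh)$. Using Lemma \ref{lem-tools}(c) and then \eqref{aj}, we obtain
\[
\cL(\xi^0,\xi^0_\tau)=\tfrac12(h_++h_-)+O(o_n)=\xi^0_{\tau\tau}+O(o_n)\qquad\text{in }W^{1,1}_m .
\]
The operator $\cL$ is bounded from $(W^{1,1}_m)^2$ to $W^{1,1}_m$, with a bound depending only on $R,T$. The $W^{1,1}_m$ norms of $\xi$ and $\xi_\tau$ are finite, by the proof of Lemma \ref{lem-weighted}. Gronwall's inequality now gives $\|\xi(t)-\xi^0(t)\|_{W^{1,1}_m}\lesssim t^2o_n$. Finally $W^{1,1}_m\subset L^\infty_m$, and $\xi^0(x,t)=a_j(t)m_j$ for $|x-x_j|\le1/n$.
\end{proof}

\section{The modulus of continuity}

We first prove Theorem \ref{thm-B}. We take $\ee_0\le\min\{\ee_1,1/(2T)\}$. By Proposition \ref{prop-K} it is enough to show that
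\begin{equation}\label{goal}
\Omega_t(u_0,\ee)\approx\ee+\cK(u_0',t\ee).
\end{equation}

\head{The upper bound.} If $\|w\|_X\le\ee$, then $\|\tilde\vp(t)-\vp(t)\|_X\lesssim t\ee$ by \eqref{lip}. The upper bound follows from \eqref{diff2}, Lemma \ref{lem-upper} and \eqref{K-basic}.

\head{The lower bound by $\ee$.} The solution $-u(t-\tau)$ satisfies \eqref{H} with a constant depending only on $R,T$. Applying the first estimate in \eqref{diff1} to it, and using uniqueness, we find $\ee_2=\ee_2(R,T)>0$ such that
\[
\|w\|_Y\lesssim\|S_t(u_0+w)-S_tu_0\|_X
\]
whenever the norm on the right is at most $\ee_2$. Take $w=\ee w_*$ with a fixed unit vector $w_*\in X$. If $\ee_0\le\ee_2$, it follows that
\begin{equation}\label{low-eps}
\Omega_t(u_0,\ee)\gtrsim\ee .
\end{equation}

\head{The lower bound by $\cK$.} By Proposition \ref{prop-wp}, Lemma \ref{lem-move} applies with the same $c,C$ to all data within distance $\ee_1$ of $u_0$. If $4/n\le\ell$, then by \eqref{O} all data within distance $\ee_0$ of $u_0$ satisfy
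\[
t\,o_n\le\kappa+2T\ee_0+T/n .
\]
Set $\kappa=c/(4C)$. Then fix $\ee_0$ small and $n=n(R,T,\ell)$ large, so that $Ct\,o_n\le c/2$.

Let $m$ be any weight and $0\le k<n$. Let $\psi_\theta$ be the flow at time $t$ of the solution with datum $u_0+\theta\ee w^k/C_n$, with $C_n$ as in \eqref{comb-size}, and let
\[
\zeta_k(x)=\sum_j\chi(nx-nj-k).
\]
The function $\zeta_k$ is supported in the set where $|x-x_j|\le1/n$ for some $j$, and $\sum_k\zeta_k=1$. By Lemmas \ref{lem-weighted} and \ref{lem-move}, the hypotheses of Lemma \ref{lem-average} hold with $\delta=t\ee$, $\zeta=\zeta_k$ and $L=L(R,T,\ell)$. By \eqref{diff2},
\[
\sup_\theta\|u_0'\circ\psi_0^{-1}\circ\psi_\theta-u_0'\|_Y\lesssim\Omega_t(u_0,\ee)+\ee .
\]
Hence there are $g_k$ with
\[
\|\zeta_ku_0'-g_k\|_Y+t\ee\|mg_k'\|_Y\lesssim\Omega_t(u_0,\ee)+\ee .
\]
Summing over $k$ and taking the supremum over $m$ gives $\cK(u_0',t\ee)\lesssim\Omega_t(u_0,\ee)+\ee$. Together with \eqref{low-eps} this proves \eqref{goal} and Theorem \ref{thm-B}. \qed

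\head{Proof of Theorem \ref{thm-Hs}.} Take $p=r=2$. By Sobolev embedding, \eqref{H} and \eqref{O} hold with constants depending only on $s,R,T$. Now use \eqref{goal} and Proposition \ref{prop-K}(c). By \eqref{K-basic}, passing to an equivalent norm on $X$ changes only the constants. \qed

\head{Proof of \eqref{packets}.} The choices $g=0$ and $g=f_\lambda$ in \eqref{main-Hs} give the upper bound. For the lower bound let $e_\lambda=\phi(x/\lambda^\beta)\cos\lambda x$. Its $H^{-s}$ norm is $O(\lambda^{\beta/2-s})$. It has $O(\lambda^\beta)$ nonzero pieces $\chi_je_\lambda$, each of $H^{-s-1}$ norm $O(\lambda^{-s-1})$. Thus for every $g$
\[
\lambda^{\beta/2-s}\approx\int f_\lambda e_\lambda\,dx\lesssim\lambda^{\beta/2-s}\|f_\lambda-g\|_{H^s}+\lambda^{\beta-s-1}\|g\|_{H^{s+1}_\ul}.
\]
So either $\|f_\lambda-g\|_{H^s}\gtrsim1$ or $\|g\|_{H^{s+1}_\ul}\gtrsim\lambda^{1-\beta/2}$. \qed

\medskip
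The next lemma provides data with a large deformation modulus near any point.

\begin{lemma}\label{lem-rough}
There are $c>0$ and smooth $f_N$ with $\|f_N\|_X\le1/2$ and $\|f_N\|_{W^{1,\infty}}\to0$ such that, for all $f\in X$, $\rho>0$, $0<\delta\le1/2$ and $N\ge N(\delta)$,
\[
\max_\pm\mu(f\pm\rho f_N,\delta)\ge c\rho .
\]
\end{lemma}

\begin{proof}
On the line let $f_N=c_0N^{-s}\chi(x)\cos2\pi Nx$, and let $h_0\in C_0^\infty$ satisfy $0\le h_0\le1$ and $h_0=1$ on $[-3,3]$. On the circle replace $\chi$ and $h_0$ by $1$. By interpolation $\|f_N\|_X\approx c_0$, and we fix $c_0$ small. For $h=h_0/(2N)$ we have
\[
f_N\circ(\id+h)=f_N\big(\cdot+\tfrac1{2N}\big)=-f_N+O(1/N)\quad\text{in }X .
\]
So $\mu(f_N,\delta)\ge c$ for large $N$. The lemma follows since $\mu(\cdot,\delta)$ is a seminorm.
\end{proof}

\head{Proof of Corollary \ref{cor}.} In (a)--(c) we have $\Omega_t(u_0,\ee)\approx\ee+K(t\ee)$, where $K(\delta)$ is the infimum in Proposition \ref{prop-K}(c). If $K(\delta)=O(\delta)$, then $u_0$ is the $H^s$ limit of a sequence bounded in $H^{s+1}_\ul$, so $u_0\in H^{s+1}_\ul$. For the converse take $g=u_0$. This proves (a). On the circle $K$ is the $K$-functional of the couple $(B^s,B^{s+1})$. Thus (b) is the identity $(B^s,B^{s+1})_{\alpha,\infty}=B^{s+\alpha}_{p,\infty}$. Also, $K(\delta)\to0$ exactly on the closure of $B^{s+1}$ in $B^s$, which equals the closure of $C^\infty$. This proves (c).

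By Theorem \ref{thm-B}, each datum in (d) belongs to one of the sets
\[
F_k=\{f\in X:\ \mu(f,\ee/k)\le k\,\omega(\ee)\ \text{ for }0<\ee\le1/k\},\qquad k\ge2 .
\]
These are closed, since $\mu(\cdot,\delta)$ is a continuous seminorm. Given $f$ and $\rho>0$, choose $\ee\le1/k$ with $k\omega(\ee)<c\rho$. By Lemma \ref{lem-rough}, for large $N$ one of the functions $f\pm\rho f_N$ is not in $F_k$. So $F_k$ has empty interior. \qed

\section{Non-uniform dependence in $B^s_{p,r}$ for every $s$}

In this section we prove Theorem \ref{thm-all}.

\head{The case $s>1$.} By Proposition \ref{prop-wp} and the uniform continuity of $u_0'$, all data in a small ball of $X$ about $u_0$ satisfy \eqref{H} and \eqref{O} with the same $R,\ell$, for all $t\le T$. By Lemma \ref{lem-rough} we can choose $a_n=u_0\pm\rho f_{N_n}$, with $N_n\to\infty$, such that $\mu(a_n,t/n)\ge c\rho$. Theorem \ref{thm-B} gives, for large $n$, data $b_n$ with
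\[
\|a_n-b_n\|_X\le1/n,\qquad \|S_ta_n-S_tb_n\|_X\gtrsim\rho .
\]
On the circle, the proof of the lower bound shows that $b_n-a_n$ may be taken to be a multiple of one of the smooth functions $w^k$. On the line the same is true with the weight $m_j=e^{-|j|/2}/5$, so that $b_n-a_n\in\mathcal S$. Indeed, $h_0/m\in Z_\ul$ for the function $h_0$ of Lemma \ref{lem-rough}, so this single weight can be used in the proof of Lemma \ref{lem-upper}.

The functions $a_n'$ converge uniformly to $u_0'$, so they are uniformly equicontinuous. Hence \eqref{diff2} in the Lipschitz case gives $\|S_ta_n-S_tb_n\|_{W^{1,\infty}}\to0$. The lower bound therefore holds in the norm of $B^s_{p,r}$.

\head{The data for $s\le1$.} From now on we use the Lipschitz case of the previous results, and constants may depend on $u_0$, $\rho$ and $t$. Let $\Phi\not\equiv0$ be smooth, $1$-periodic and zero near the integers. Let $I=[0,1/2]$ and, for even $N$,
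\[
a_N=u_0+g_N,\qquad g_N(x)=c_0\rho\,N^{-1}\Phi(Nx)\,1_I(x),
\]
extended periodically if $M=\TT$. These functions are smooth. If $c_0$ is small, then $g_N$ has norm at most $\rho/2$ in $W^{1,\infty}$ and, by interpolation, in $B^1_{p,r}$. Also $g_N\to0$ in $B^s_{p,r}$ for $s<1$. For small $\rho$, Proposition \ref{prop-wp} shows that the solutions exist on $[0,T]$ with uniform Lipschitz bounds.

\head{The case $s=1$.} Let $w=w^0$ be given by \eqref{comb}, with $m_j=e^{-|j|/2}/5$ on the line, so that $w$ is smooth. If $\rho$ is small and $n$ is large and fixed, then $Ct\,o_n\le c/2$ in Lemma \ref{lem-move} for all the data $a_N+\theta w/N$ with $0\le\theta\le1$ and $N$ large. Let $\gamma_\theta$ be the map of Lemma \ref{lem-diff} for the datum $a_N$ and the perturbation $\theta w/N$. By Lemmas \ref{lem-weighted} and \ref{lem-move},
\[
c_1\le N\dot\gamma_\theta(x)\le C_1\qquad\text{for }0\le x\le1/n .
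\]
With the change of variable $y=N(\gamma_\theta(x)-x)$ we get, for large $N$,
\[
\int_0^1\!\!\int_0^{1/n}|g_N'\circ\gamma_\theta-g_N'|\,dx\,d\theta
\gtrsim\int_0^{1/n}\!\!\int_0^{c_1}|\Phi'(Nx+y)-\Phi'(Nx)|\,dy\,dx\gtrsim1,
\]
because $\Phi'$ is periodic and not constant. Choose $\theta_N$ for which the inner integral on the left is $\gtrsim1$. Let $b_N=a_N+\theta_Nw/N$ and $v=S_tb_N-S_ta_N$. Clearly $b_N-a_N\to0$ in $B^1_{p,r}$.

Since $u_0'\circ\gamma_\theta-u_0'=O(1/N)$, estimate \eqref{diff1} gives $\|v'\|_{L^1(I_*)}\gtrsim1$ on a fixed bounded interval $I_*$. It also gives $\|v\|_{L^\infty}\lesssim1/N$, while \eqref{osc} gives $\|v''\|_{L^\infty}\lesssim N$. So the Littlewood-Paley pieces of $v'$ satisfy
\[
\|\Delta_jv'\|_{L^\infty}\lesssim\min\{2^j/N,\,N/2^j\}.
\]
It follows that a bounded number of them account for half of the lower bound in $L^1(I_*)$. Hence $\|\Delta_jv'\|_{L^p}\gtrsim1$ for some $j$, and $\|v\|_{B^1_{p,r}}\gtrsim1$.

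\head{The case $s<1$.} Since $a_N\to u_0$ in $B^s_{p,r}$, it suffices to show that no subsequence of $S_ta_N$ converges to $u(t)$ in the sense of distributions. The oscillations leave a defect in $u_x^2$, as is familiar from the theory of weak solutions \cite{xz}. We show that this defect creates a corner in the limit.

Suppose that a subsequence does converge to $u(t)$. The Lagrangian quantities $\vp_N,U_N,q_N$ are uniformly Lipschitz in $(x,\tau)$. Along a further subsequence they converge locally uniformly to $\bar\vp,\bar U,\bar q$, and
\begin{equation}\label{limit}
\bar U(t)=u(t)\circ\bar\vp(t).
\end{equation}
By \eqref{riccati}, $y=J_N^{1/2}$ solves $y_{\tau\tau}=\frac12q_Ny$ with $y(0)=1$ and $y_\tau(0)=\frac12(u_0'+g_N')$. Let $y_0$ and $y_1$ solve $y_{\tau\tau}=\frac12\bar qy$ with the data $(1,\frac12u_0')$ and $(0,\frac12)$. They and their time derivatives are continuous in $x$, and
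\[
J_N^{1/2}=y_0+y_1g_N'+o(1)
\]
locally uniformly, together with the first time derivative. Since $g_N'(0)=0$ and $J_N\gtrsim1$, we have $y_0(0,\tau)>0$ for all $\tau$. Therefore, at $x=0$ and $\tau=t$,
\begin{equation}\label{wronskian}
y_0\p_\tau y_1-y_1\p_\tau y_0=\tfrac12,\qquad y_1=\tfrac12y_0\int_0^ty_0^{-2}\,d\tau>0 .
\end{equation}
Now $g_N'\to0$ and $(g_N')^2\to\sigma1_I$ weakly, with a constant $\sigma>0$. As $U_N'=\p_\tau J_N$, near $x=0$ we obtain
\[
\bar\vp'=y_0^2+\sigma1_Iy_1^2,\qquad \bar U'=2y_0\p_\tau y_0+2\sigma1_Iy_1\p_\tau y_1 .
\]
By \eqref{limit}, at time $t$ we have $\bar U'=z\bar\vp'$, where $z=u_x(t)\circ\bar\vp(t)$ is continuous. Letting $x\to0$ from the left gives $2\p_\tau y_0=zy_0$ at $(0,t)$. Letting $x\to0$ from the right then gives $2\p_\tau y_1=zy_1$. So the Wronskian vanishes there, contradicting \eqref{wronskian}. The proof of Theorem \ref{thm-all} is complete. \qed

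\end{document}
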